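\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the sharp Gaussian estimate\\ for fourth order operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis and Branikas proved a Gaussian heat kernel estimate, with the best constant, for a class of fourth order operators on planar domains whose symbols need not be convex. Their proof treats three regimes of the symbol separately and then matches them. We give a short, self-contained proof with no case distinction. The best constant comes from one application of the Cauchy--Schwarz inequality, together with the fact that the Hessian determinant is a divergence. We also prove that the constant is sharp without using saddle point asymptotics.
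\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $\Omega\subset\R^2$ be open and connected, and let $\alpha,\beta,\gamma\in L^\infty(\Omega)$ be real. Put $q=\beta/\sqrt{\alpha\gamma}$, and assume that $\alpha$, $\gamma$ and $1+q$ have positive lower bounds. For real symmetric $2\times2$ matrices $S,T$ write
\[
a(S,T)=\alpha S_{11}T_{11}+2\beta S_{12}T_{12}+\gamma S_{22}T_{22},\qquad a(S)=a(S,S).
\]
As in \cite{BB}, let
\[
H=\partial_1^2\,\alpha\,\partial_1^2+2\,\partial_1\partial_2\,\beta\,\partial_1\partial_2+\partial_2^2\,\gamma\,\partial_2^2
\]
be the self-adjoint operator defined by the closed form $Q(u,v)=\int_\Omega a(\nabla^2u,\nabla^2v)\,dx$ on $H^2_0(\Omega)$, and let $G(x,x',t)$ be its continuous heat kernel. Since $H$ is real, it is enough to work with real functions. We write $\|\cdot\|$ for the $L^2$ norm. By the open mapping theorem, closedness of $Q$ amounts to G{\aa}rding's inequality
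\begin{equation}\label{garding}
Q(u,u)\ge g\|\nabla^2u\|^2-g'\|u\|^2,\qquad u\in H^2_0(\Omega),
\end{equation}
for some $g,g'>0$. We return to this point at the end of Section~\ref{sec:comp}.

The symbol of $H$ is $A(x,\xi)=a(\xi\otimes\xi)=\alpha\xi_1^4+2\beta\xi_1^2\xi_2^2+\gamma\xi_2^4$. Let $\cE_M$ be the set of bounded real $\varphi\in C^2(\Omega)$ with $A(x,\nabla\varphi)\le1$ and $|\partial_i\partial_j\varphi|\le M$, and let
\[
d_M(x,x')=\sup\{\varphi(x')-\varphi(x):\varphi\in\cE_M\}.
\]
Let $D$ be the largest of the $L^\infty$ distances from $\alpha,\beta,\gamma$ to the Lipschitz functions on $\Omega$. (The proof works equally with the distance to $W^{1,\infty}(\Omega)$.) Finally set
\begin{equation}\label{m}
m=\sup_\Omega\,\max\Big\{\frac{3-q}{1+q},\,3,\,q\Big\},\qquad k^*=m^2-1,\qquad
\sigma(k)=\tfrac34(4k)^{-1/3},\qquad \sigma_*=\sigma(k^*).
\end{equation}
The three entries of the maximum are the largest for $q\le0$, $0\le q\le3$ and $q\ge3$ respectively. Their squares minus one are $8(1-q)/(1+q)^2$, $8$ and $q^2-1$. So $k^*$ and $\sigma_*$ are exactly the constants of \cite{BB}.

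\begin{theorem}[{\cite[Theorem 1]{BB}}]\label{main}
There is a constant $c$ such that for all $\epsilon\in(0,1)$ and $M>0$ there are $c_\epsilon,c_{\epsilon,M}<\infty$ with
\[
|G(x,x',t)|\le c_\epsilon t^{-1/2}\exp\Big\{-(\sigma_*-cD-\epsilon)\frac{d_M(x,x')^{4/3}}{t^{1/3}}+c_{\epsilon,M}\,t\Big\}
\]
for all $x,x'\in\Omega$ and $t>0$.
\end{theorem}

The constant $c$, and the constants $C,C_1,C_2$ in the proof, depend only on $g,g'$ and on the bounds assumed for $\alpha,\beta,\gamma,1+q$. The constants $c_\epsilon,c_{\epsilon,M}$ may depend on $H$, and $c_\epsilon$ does not depend on $M$.

\subsection*{Previous work}

Davies \cite{Da} proved Gaussian bounds for higher order operators with measurable coefficients by conjugating with exponential weights. Barbatis and Davies \cite{BD} obtained the sharp constant for powers of the Laplacian. Barbatis \cite{Ba} obtained it for strongly convex symbols, which here means $0\le q\le3$; it matches the asymptotics of Evgrafov and Postnikov \cite{EP}.

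Theorem~\ref{main} is due to Barbatis and Branikas \cite{BB}. They start from three sum-of-squares identities for $\re A(\xi+i\eta)+kA(\eta)$, one for each regime of $q$. These are transferred to the operator through Fourier triple integrals and a piecewise defined form on $\mathbb{C}^6$. One must then check, for each group of monomials, that the error is of lower order, which requires the coefficients to match across $q=0$ and $q=3$. A second argument treats non-Lipschitz coefficients by comparing two operators, their constants and their distances. The passage from forms to kernels is quoted from \cite{BD}.

The extension to non-uniformly elliptic operators \cite{BB2} follows the same scheme. The recent paper of Barbatis and Karafylis \cite{BK}, on a related family of symbols, also proves its symbol inequalities region by region. I know of no other proof of Theorem~\ref{main}.

\subsection*{What is new}

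The new ingredient is Lemma~\ref{alg}. It is an inequality for \emph{matrices} rather than frequencies, and it holds for all $q>-1$ at once. It can be applied pointwise to $\nabla^2u$, at the cost of one explicit multiple of $\det\nabla^2u$. This removes the three identities, the Fourier integrals and the matching. The errors that remain are explicit weighted divergences, so rough coefficients are handled in the same step, without a second operator or a second distance. The proof also gives the constant $\sigma(k^*+cD+\epsilon)$, which is at least $\sigma_*-cD-\epsilon$ and is positive for every $D$.

The exponential weights are Davies' idea \cite{Da}, and discarding terms by integrating by parts against regular coefficients comes from \cite{Ba,BB}. The divergence structure of $\det\nabla^2u$ and the energy argument in Section~\ref{sec:kernel} are classical. No estimate from the papers above is used.

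\section{An inequality for $2\times2$ matrices}

Define
\begin{gather*}
b(S,T)=3\alpha S_{11}T_{11}+\beta\,(S_{11}T_{22}+4S_{12}T_{12}+S_{22}T_{11})+3\gamma S_{22}T_{22},\\
\rho=\frac2m\big(\beta-(m-3)\sqrt{\alpha\gamma}\,\big).
\end{gather*}

\begin{lemma}\label{alg}
If $S,T$ are real symmetric $2\times2$ matrices and $\det T=0$, then
\[
2|b(S,T)|\le a(S)+\rho\det S+m^2a(T).
\]
\end{lemma}

\begin{proof}
Use the coordinates
\[
S_0=\sqrt\alpha\,S_{11}+\sqrt\gamma\,S_{22},\qquad S_1=\sqrt\alpha\,S_{11}-\sqrt\gamma\,S_{22},\qquad S_2=2(\alpha\gamma)^{1/4}S_{12}.
\]
They diagonalize $a$, $b$ and the determinant simultaneously:
\begin{align*}
2a(S)&=S_0^2+S_1^2+qS_2^2,\\
2b(S,T)&=(3+q)S_0T_0+(3-q)S_1T_1+2qS_2T_2,\\
J:=4\sqrt{\alpha\gamma}\,\det S&=S_0^2-S_1^2-S_2^2 .
\end{align*}
Let $N(S)=(3+q)S_0^2+|3-q|S_1^2+2|q|S_2^2$. Substituting $S_0^2=J+S_1^2+S_2^2$ and using the definition of $m$, we get
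\begin{align*}
N(S)-(3+q)J&=2\max\{3,q\}\,S_1^2+\max\{3(1+q),\,3-q\}\,S_2^2\\
&\le m\big(2S_1^2+(1+q)S_2^2\big)=m\big(2a(S)-J\big).
\end{align*}
That is, $N(S)\le2m\,(a(S)+\rho\det S)$. In particular $N(T)\le 2m\,a(T)$. By Cauchy--Schwarz,
\[
2|b(S,T)|\le\sqrt{N(S)N(T)}\le\frac{N(S)}{2m}+\frac{mN(T)}2\le a(S)+\rho\det S+m^2a(T).\qedhere
\]
\end{proof}

For orientation, note that $\re A(\xi+i\eta)=A(\xi)-2b(\xi\otimes\xi,\eta\otimes\eta)+A(\eta)$. So the case $\det S=0$ already gives the symbol inequality $\re A(\xi+i\eta)\ge-k^*A(\eta)$ of \cite{BB} in all three regimes.

\section{The conjugated form}

For $\lambda\ge1$ and $u\in H^2_0(\Omega)$ put $\|u\|_\lambda^2=\|\nabla^2u\|^2+\lambda^4\|u\|^2$. Integration by parts gives $\|\nabla u\|^2\le\|u\|\,\|\Delta u\|=\|u\|\,\|\nabla^2u\|$, so
\begin{equation}\label{interp}
\lambda^2\|\nabla u\|^2\le\lambda^2\|u\|\,\|u\|_\lambda\le\|u\|_\lambda^2 .
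\end{equation}
If $\varphi\in\cE_M$, then $|\nabla\varphi|\le C$ by ellipticity. Multiplication by $e^{\pm\lambda\varphi}$ is therefore bounded on $L^2(\Omega)$ and on $H^2_0(\Omega)$, and we may define
\[
Q_{\lambda\varphi}(u,v)=Q(e^{-\lambda\varphi}u,\,e^{\lambda\varphi}v).
\]

\begin{proposition}\label{form}
There is $c\ge1$ with the following property. Let $\epsilon\in(0,1)$, $M>0$ and $\kappa=k^*+c(D+\epsilon)$. There are $\delta=\delta(\epsilon)>0$ and $\lambda_0=\lambda_0(\epsilon,M)\geq 1$ such that
\[
|Q_{\lambda\varphi}(u,v)|\le C\|u\|_\lambda\|v\|_\lambda,\qquad
Q_{\lambda\varphi}(u,u)+\kappa\lambda^4\|u\|^2\ge\delta\|u\|_\lambda^2
\]
for all $\lambda\ge\lambda_0$, $\varphi\in\cE_M$ and real $u,v\in H^2_0(\Omega)$.
\end{proposition}

\begin{proof}
By density we may take $u,v\in C_c^\infty(\Omega)$. Subscripts on $u$ and $\varphi$ denote derivatives. Leibniz's rule gives $e^{\mp\lambda\varphi}\nabla^2(e^{\pm\lambda\varphi}u)=S+T\pm(R+Z)$, where
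\[
S=\nabla^2u,\quad T=\lambda^2u\,\nabla\varphi\otimes\nabla\varphi,\quad
R=\lambda(\nabla\varphi\otimes\nabla u+\nabla u\otimes\nabla\varphi),\quad Z=\lambda u\nabla^2\varphi .
\]
Take $\lambda\ge\max\{1,2M/\epsilon\}$, so that $\|Z\|\le\epsilon\lambda^2\|u\|$. By \eqref{interp}, all four matrices have $L^2$ norm at most $C\|u\|_\lambda$. This proves the first inequality. For the second, we bound
\begin{equation}\label{exact}
Q_{\lambda\varphi}(u,u)=\int_\Omega\big[a(S+T)-a(R+Z)\big]\,dx
\end{equation}
from below in two ways.

\smallskip
\emph{A crude bound.} By \eqref{interp}, every term in \eqref{exact} other than $\int a(S)=Q(u,u)$ is at most $C\lambda^2\|u\|\,\|u\|_\lambda$ in absolute value. So \eqref{garding} and Young's inequality give
\begin{equation}\label{crude}
Q_{\lambda\varphi}(u,u)\ge\tfrac g2\|u\|_\lambda^2-C_1\lambda^4\|u\|^2 .
\end{equation}

\emph{A sharp bound.} Put
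\[
w_{11}=4\alpha\varphi_1^2+2\beta\varphi_2^2,\qquad w_{12}=w_{21}=2\beta\varphi_1\varphi_2,\qquad w_{22}=2\beta\varphi_1^2+4\gamma\varphi_2^2 .
\]
Directly from the definitions,
\[
a(R)=\lambda^2\sum_{i,j} w_{ij}u_iu_j,\qquad 2b(S,T)-2a(S,T)=\lambda^2\sum_{i,j} w_{ij}\,u\,u_{ij}.
\]
Also $\det T=0$ and $a(T)=\lambda^4u^2A(x,\nabla\varphi)\le\lambda^4u^2$. Hence Lemma~\ref{alg} gives, pointwise,
\begin{align}
a(S+T)-a(R)&=a(S)+2b(S,T)+a(T)-\lambda^2\sum_{i,j} w_{ij}\,\partial_j(uu_i)\notag\\
&\ge-k^*\lambda^4u^2-\rho\det\nabla^2u-\lambda^2\sum_{i,j} w_{ij}\,\partial_j(uu_i).\label{pointwise}
\end{align}
Now $\det\nabla^2u=\partial_1(u_1u_{22})-\partial_2(u_1u_{12})$. So each term after the first in \eqref{pointwise} has the form $-w\dv F$, where $w$ is $\rho$ or $w_{ij}$, and $F$ is $(u_1u_{22},-u_1u_{12})$ or $\lambda^2uu_i\,e_j$ respectively. Each $F$ is smooth with compact support in $\Omega$, and by \eqref{interp}
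\[
\|\dv F\|_{L^1}+\lambda\|F\|_{L^1}\le C\|u\|_\lambda^2 .
\]

Choose Lipschitz functions within $D+\epsilon$ of $\alpha,\beta,\gamma$. After truncation, each lies between the infimum and the supremum of the coefficient it approximates. Let $\tilde w$ be given by the same formula as $w$, with these functions in place of $\alpha,\beta,\gamma$ and with the number $m$ unchanged. Then $\|w-\tilde w\|_\infty\le C(D+\epsilon)$ and $\|\nabla\tilde w\|_\infty\le L$, where $L=L(\epsilon,M)$ does not depend on $\varphi\in\cE_M$. For $\lambda\ge L/\epsilon$ it follows that
\begin{equation}\label{div}
\Big|\int_\Omega w\dv F\Big|=\Big|\int_\Omega(w-\tilde w)\dv F-\int_\Omega\nabla\tilde w\cdot F\Big|\le C(D+\epsilon)\|u\|_\lambda^2 .
\end{equation}
Dropping $Z$ changes \eqref{exact} by at most $C\epsilon\|u\|_\lambda^2$. Thus, for $\lambda\ge\lambda_0:=\max\{1,2M/\epsilon,L/\epsilon\}$,
\begin{equation}\label{sharp}
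Q_{\lambda\varphi}(u,u)\ge-k^*\lambda^4\|u\|^2-C_2(D+\epsilon)\|u\|_\lambda^2 .
\end{equation}

Finally, add $\theta=4C_2(D+\epsilon)/g$ times \eqref{crude} to \eqref{sharp}:
\[
(1+\theta)\,Q_{\lambda\varphi}(u,u)\ge C_2(D+\epsilon)\|u\|_\lambda^2-(k^*+C_1\theta)\lambda^4\|u\|^2 .
\]
This gives the claim with $c=\max\{1,4C_1C_2/g\}$ and $\delta=C_2(D+\epsilon)/(1+\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:kernel}

Take $\kappa,\delta,\lambda_0$ from Proposition~\ref{form}, and let $\lambda\ge\lambda_0$ and $\varphi\in\cE_M$. The form
$B(u,v)=Q_{\lambda\varphi}(u,v)+\kappa\lambda^4\langle u,v\rangle$ satisfies
\[
B(u,u)\ge\delta\|u\|_\lambda^2,\qquad |B(u,v)|\le\frac\delta\mu\,\|u\|_\lambda\|v\|_\lambda,
\]
where $\mu=\delta/(C+\kappa)$. Neither $\delta$ nor $\mu$ depends on $M$, $\lambda$ or $\varphi$. For real $f\in L^2(\Omega)$ let
\[
u(t)=e^{-\kappa\lambda^4t}\,e^{\lambda\varphi}e^{-tH}(e^{-\lambda\varphi}f).
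\]
By the spectral theorem, $u$ is a smooth map from $(0,\infty)$ to $H^2_0(\Omega)$, and $u(t)\to f$ and $tu'(t)\to0$ in $L^2$ as $t\to0$. For every $v\in H^2_0(\Omega)$ we have $\langle u',v\rangle=-B(u,v)$, and hence $\langle u'',v\rangle=-B(u',v)$. With $X=\|u\|_\lambda$ and $Y=\mu t\|u'\|_\lambda$, this gives
\begin{align*}
\frac12\frac{d}{dt}\Big(\|u\|^2+\mu^2t^2\|u'\|^2\Big)
&=-B(u,u)-\mu^2t\,B(u,u')-\mu^2t^2B(u',u')\\
&\le-\delta\,(X^2-XY+Y^2)\le0 .
\end{align*}
Therefore $\|u\|\le\|f\|$ and $\mu t\|u'\|\le\|f\|$, and so
\[
\delta\|\nabla^2u\|^2\le B(u,u)=-\langle u',u\rangle\le\frac{\|f\|^2}{\mu t}.
\]
Extend $u(t)$ by zero and apply the Sobolev embedding $H^2(\R^2)\subset C_b(\R^2)$ at the length scale $t^{1/4}$:
\[
\sup_\Omega|u(t)|^2\le Ct^{-1/2}\big(\|u\|^2+t\|\nabla^2u\|^2\big)\le c_\epsilon t^{-1/2}\|f\|^2 .
\]
Since $f$ is arbitrary, this says that for every $x\in\Omega$
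\[
\int_\Omega e^{2\lambda(\varphi(x)-\varphi(y))}\,G(x,y,t)^2\,dy\le c_\epsilon t^{-1/2}e^{2\kappa\lambda^4t}.
\]
Use this at time $t/2$, once for $(x,\varphi)$ and once for $(x',-\varphi)$. Cauchy--Schwarz in the identity $G(x,x',t)=\int G(x,y,t/2)\,G(x',y,t/2)\,dy$ then gives, with a new $c_\epsilon$,
\[
|G(x,x',t)|\le c_\epsilon t^{-1/2}\exp\big\{\lambda(\varphi(x')-\varphi(x))+\kappa\lambda^4t\big\}.
\]
The infimum of the exponent over $\varphi\in\cE_M$ is $-\lambda d+\kappa\lambda^4t$, where $d=d_M(x,x')$. Choose $\lambda=\max\{\lambda_0,\lambda_1\}$ with $\lambda_1=(d/(4\kappa t))^{1/3}$. Then
\[
-\lambda d+\kappa\lambda^4t\le-\lambda_1d+\kappa\lambda_1^4t+\kappa\lambda_0^4t=-\sigma(\kappa)\frac{d^{4/3}}{t^{1/3}}+\kappa\lambda_0^4\,t .
\]
Replacing $\epsilon$ by $\epsilon/c$, we obtain the Gaussian estimate with the constant $\sigma(k^*+cD+\epsilon)$. This is at least $\sigma_*-cD-\epsilon$, because $|\sigma'|\le1$ on $[8,\infty)$. \qed

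\section{Two complements}\label{sec:comp}

Nothing in this section is needed for the proof above.

\subsection*{Sharpness}

In \cite{BB} the sharpness of $\sigma_*$ is deduced from a separate theorem on short time asymptotics, proved by steepest descent. We do not reprove those asymptotics, because sharpness has a direct proof.

\begin{proposition}
Let $\Omega=\R^2$, $\alpha=\gamma=1$, and let $\beta=q>-1$ be constant. Suppose that for some $K,k,M>0$ we have $|G(x,0,1)|\le K\exp\{-\sigma(k)\,d_M(x,0)^{4/3}\}$ for all $x$. Then $\sigma(k)\le\sigma_*$.
\end{proposition}

\begin{proof}
Let $A(\eta)=1$. The function $y\mapsto r\sin(\eta\cdot y/r)$ lies in $\cE_M$ for large $r$, so $d:=d_M(x,0)\ge|\eta\cdot x|$. As the direction of $\eta$ is arbitrary, also $d\ge|x|/C$.

Fix $k'>k$. Then $\sigma(k')<\sigma(k)$, and $\lambda d\le\sigma(k')d^{4/3}+k'\lambda^4$ by Young's inequality. Hence there is $K'$ such that
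\[
\int_{\R^2}|G(x,0,1)|\,e^{\lambda\eta\cdot x}\,dx\le K'e^{k'\lambda^4}\qquad\text{for all }\lambda>0 .
\]
The identity $\int G(x,0,1)e^{-iz\cdot x}\,dx=e^{-A(z)}$ therefore extends analytically from $\R^2$ to $\mathbb{C}^2$. Put $z=\lambda(\xi+i\eta)$, let $\lambda\to\infty$, and then let $k'\to k$. By homogeneity,
\[
-\re A(\xi+i\eta)\le kA(\eta)\qquad\text{for all }\xi,\eta\in\R^2 .
\]
Take $\xi+i\eta$ to be $(i+\sqrt m,\,i-\sqrt m)$ if $q<0$, $(i+\sqrt3,\,0)$ if $0\le q\le3$, and $(i,\sqrt q)$ if $q>3$. In each case the left side equals $(m^2-1)A(\eta)$. Thus $k\ge k^*$.
\end{proof}

\subsection*{Closedness of the form}

Closedness of $Q$, that is \eqref{garding}, is what defines $H$ in \cite{BB}, where it is stated as a consequence of the pointwise assumptions. It does follow from them when $\beta\ge0$ or when $D$ is small. Indeed, with $\beta_-=\min\{\beta,0\}$, there is $\nu>0$ such that
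\[
a(S)+2\beta_-\det S\ge\alpha S_{11}^2+2\beta_-S_{11}S_{22}+\gamma S_{22}^2\ge\nu\,(S_{11}^2+S_{22}^2).
\]
Since $\int u_{12}^2=\int u_{11}u_{22}$, we get $Q(u,u)\ge\frac\nu2\|\nabla^2u\|^2-2\int\beta_-\det\nabla^2u$. The last term vanishes if $\beta\ge0$. If $D$ is small, it is absorbed by \eqref{div} with $w=\beta_-$, a small $\epsilon$ and one fixed large $\lambda$. The proof of \eqref{div} did not use \eqref{garding}.

For large $D$, closedness has to be read as part of the hypothesis that $H$ exists. To see this, take a test function $u$ equal to $x_1x_2$ on a disc. Let $\alpha=\gamma=-2\beta$ be a large constant on that disc and $1$ elsewhere. Then $q\equiv-\frac12$ but $Q(u,u)<0$. Repeating this pattern on disjoint discs with radii tending to zero makes $Q$ unbounded below. The proof above covers every case in which the operator of \cite{BB} is defined.

\begin{thebibliography}{9}

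\bibitem{Ba} G. Barbatis, Explicit estimates on the fundamental solution of higher-order parabolic equations with measurable coefficients, \emph{J. Differential Equations} 174 (2001), 442--463.

\bibitem{BB} G. Barbatis and P. Branikas, On the heat kernel of a class of fourth order operators in two dimensions: sharp Gaussian estimates and short time asymptotics, \emph{J. Differential Equations} 265 (2018); arXiv:1712.02963.

\bibitem{BB2} G. Barbatis and P. Branikas, Heat kernel estimates for fourth-order non-uniformly elliptic operators with non-strongly convex symbols, \emph{Electron. J. Differential Equations} 2022, No.~76, 1--11.

\bibitem{BD} G. Barbatis and E. B. Davies, Sharp bounds on heat kernels of higher order uniformly elliptic operators, \emph{J. Operator Theory} 36 (1996), 179--198.

\bibitem{BK} G. Barbatis and E. Karafylis, The fundamental solution of a family of anisotropic fourth-order parabolic equations: small-time asymptotics and related Gaussian estimates, arXiv:2610.39686 (2026).

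\bibitem{Da} E. B. Davies, Uniformly elliptic operators with measurable coefficients, \emph{J. Funct. Anal.} 132 (1995), 141--169.

\bibitem{EP} M. A. Evgrafov and M. M. Postnikov, Asymptotic behavior of Green's functions for parabolic and elliptic equations with constant coefficients, \emph{Math. USSR-Sb.} 11 (1970), 1--24.

\end{thebibliography}

\end{document}
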